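\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\sH}{\mathsf H}
\newcommand{\sD}{\mathsf D}
\newcommand{\cv}{\circledast}

\title{Sharp pointwise behavior of a two-phase fluid model\\ inside the sound cone in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:} We study small perturbations of a constant state for the isothermal Euler equations coupled by drag to the compressible Navier-Stokes equations in $\R^3$. Wu and Zhou bounded small $H^5$ solutions by a diffusion wave and a Huygens' wave with algebraic tails, which gives the rate $t^{-3}$ between the two waves. We determine the true behavior in this region, for small localized $H^3$ data. The densities decay like $t^{-9/2}$ and, after rescaling, converge to an explicit profile that is quadratic in the conserved quantities. The momenta decay like $t^{-3}$ and converge to a dipole field. We also prove space-time bounds which contain these rates, and recover the known estimate from weaker assumptions. The gain comes from a cancellation in the nonlinear coupling, which we extract with the scaling and rotation vector fields.

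\section{Introduction}

We consider the Cauchy problem in $\R^3$ for the two-phase model
\begin{equation}\label{sys}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla\rho=-\rho(u-v),\\
n_t+\dv(nv)=0,\\
(nv)_t+\dv(nv\otimes v)+\nabla P(n)-\mu\Delta v-(\mu+\lambda)\nabla\dv v=\rho(u-v).
\end{array}\right.
\end{equation}
The phase $(\rho,u)$ is inviscid. The phase $(n,v)$ has pressure $P(n)=An^\gamma$ with $A>0$, $\gamma\ge1$, and viscosities $\mu>0$, $\frac23\mu+\lambda\ge0$. We fix $\bar\rho,\bar n>0$ and write
\[
m=\rho u,\qquad w=nv,\qquad U=(\rho-\bar\rho,m,n-\bar n,w),\qquad U|_{t=0}=U_0 .
\]

Choi \cite{Choi} obtained \eqref{sys} from a kinetic-fluid system and constructed small global solutions in $H^l$, $l\ge3$. Their optimal $L^2$-decay is due to Wu, Zhang and Zou \cite{WZZ}, and Li and Shou \cite{LiShou} treated critical Besov spaces.

Such norms do not show where the solution is located. Sound travels in the mixture with the speed $c$ given by
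\[
c^2=\frac{\alpha_1+\alpha_2}{1+\alpha_2},\qquad \alpha_1=P'(\bar n),\qquad \alpha_2=\frac{\bar\rho}{\bar n}.
\]
We measure the distances to the axis $x=0$ and to the cone $|x|=ct$ by means of
\[
\tau=1+t,\quad r=\sqrt\tau+|x|,\quad d=\sqrt\tau+\big||x|-ct\big|,\quad \ell=\min\{r,d\},\quad L=\tau+|x|,
\]
and we define the diffusion wave and the Huygens' wave of order $N$ by
\[
D_N=\tau^{-\frac32}\Big(\frac{\sqrt\tau}{r}\Big)^N,\qquad H_N=\tau^{-2}\Big(\frac{\sqrt\tau}{d}\Big)^N .
\]
For the compressible Navier-Stokes equations, the description by these two waves is called the generalized Huygens' principle. It goes back to Hoff and Zumbrun \cite{HZ} and Liu and Wang \cite{LW}, and was refined by Liu and Noh \cite{LN} and Deng and Yu \cite{DY}. For the Boltzmann equation, Lin, Wang and Wu \cite{LWW1,LWW2} obtained a finer structure, in which the nonlinear waves are smaller than the linear ones by a factor $\tau^{-1/2}$. In one dimension, the algebraic tails created by the nonlinearity between the main waves are known precisely \cite{BPW,Koike,LSWX}. We know of no corresponding result in three dimensions, even for a single phase.

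The closest result for \eqref{sys} is that of Wu and Zhou \cite{WZ}. They assume that $U_0$ is small in $H^5$, and that $U_0$, $\nabla U_0$ and $\nabla^2(\rho_0,m_0)$ are bounded by a small multiple of $\jp x^{-a}$ with $a>\frac{21}5$. Their conclusion is
\begin{equation}\label{old}
|\nabla^jU(x,t)|\le C\tau^{-j/2}(D_3+H_3),\qquad j=0,1 .
\end{equation}
Recently Wu and Zhang \cite{WZh} proved bounds of this kind for a different two-fluid model, in $H^5$ and with $a>\frac{19}5$.

On a ray $x=tX$ with $0<|X|<c$, the estimate \eqref{old} gives $U=O(t^{-3})$. Our aim is to find what the solution really is there. Let $\one$ be the indicator function of $\{|x|\le ct\}$, and put
\[
T_a=r^{-a}+\tau^{\frac12}L^{-2}d^{2-a},\qquad \Lambda=D_N+H_N+T_a,\qquad W=r^{-1}\ell^{-\frac72}.
\]
The term $T_a$ is the propagated tail of the data, and $W$ bounds the wake produced by the nonlinearity. On the rays just mentioned, $T_a\approx t^{\frac12-a}$ and $W\approx t^{-\frac92}$.

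\begin{theorem}\label{T1}
Let $a>3$ and $N\ge3$. There are $\ep_0,C>0$ such that, if
\begin{equation}\label{data}
\|U_0\|_{H^3}\le\ep,\qquad |U_0(x)|+|\nabla U_0(x)|\le\ep\jp x^{-a},\qquad \ep\le\ep_0,
\end{equation}
then the global solution of \eqref{sys} has the following properties.

{\rm(i)} For all $x\in\R^3$ and $t\ge0$,
\begin{equation}\label{m1}
|U|\le C\ep\big\{\Lambda+(r^{-3}+r^{-2}d^{-\frac32})\one\big\}.
\end{equation}

{\rm(ii)} If $a>4$, then
\begin{equation}\label{m2}
|(\rho-\bar\rho,n-\bar n)|\le C\ep\big\{\Lambda+W\one\big\},\qquad
|(m,w)|\le C\ep\big\{\Lambda+(W+r^{-3})\one\big\}.
\end{equation}

{\rm(iii)} Suppose in addition to \eqref{data} that $\|U_0\|_{H^4}\le\ep$ and that, for some $a'\in[0,a]$,
\[
|\nabla^2(\rho_0,m_0)(x)|+\|\nabla^2U_0\|_{L^2(B(x,1))}\le\ep\jp x^{-a'}.
\]
Then
\begin{equation}\label{m3}
|\nabla U|\le C\ep\tau^{-\frac12}\big\{\Lambda+(r^{-3}+r^{-2}d^{-\frac32})\one\big\}+C\ep e^{-t/C}\jp x^{-a'}.
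\end{equation}
\end{theorem}

The second theorem shows that the rates $t^{-9/2}$ and $t^{-3}$ in \eqref{m2} are attained, and gives the coefficients. They depend on the data only through the conserved quantities
\[
p_0=\int\big(\rho_0-\bar\rho+\alpha_1(n_0-\bar n)\big)dx,\quad
q_0=\int\big(\rho_0-\bar\rho-\alpha_2(n_0-\bar n)\big)dx,\quad J_0=\int(m_0+w_0)dx.
\]
Set $\bar\varrho=\bar\rho+\bar n$, $\nu=(2\mu+\lambda)/\bar n$ and
\[
\alpha_3=\frac{1-\alpha_1}{1+\alpha_2},\quad \alpha_4=\frac{P''(\bar n)}{2(\alpha_1+\alpha_2)^2},\quad
\theta_0=\frac{\alpha_1}{\alpha_1+\alpha_2},\quad \theta_1=\frac{\nu c^2+\alpha_2\alpha_3^2}{2(\alpha_1+\alpha_2)},\quad \theta_\perp=\frac\mu{\bar\varrho}.
\]
For $\omega\in S^2$ and $0<|x|<ct$ define
\begin{gather*}
\mathsf A=\frac{7J_0\otimes J_0+|J_0|^2I}{15\bar\varrho\,(8\pi\theta_\perp)^{3/2}}+\frac{\alpha_4q_0^2\,I}{(8\pi\theta_0)^{3/2}},\qquad
\mathsf b=\frac{2q_0J_0}{3\bar\varrho\,(4\pi(\theta_0+\theta_\perp))^{3/2}},\\
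\mathsf B(\omega)=\frac{(p_0+c\,\omega\cdot J_0)^2}{8\pi(8\pi\theta_1)^{3/2}}\Big(\frac{\omega\otimes\omega}{c^2\bar\varrho}+\alpha_4I\Big),\\
\phi_0=\frac{(t-|x|/c)^{-3/2}}{|x|},\qquad
\phi_\omega=\frac{(2c)^{3/2}(ct-x\cdot\omega)^{1/2}}{(c^2t^2-|x|^2)^{3/2}},
\end{gather*}
and
\begin{equation}\label{Phi}
\Phi(x,t)=\frac1{4\pi}\Big\{\mathsf A:\nabla^2\phi_0-\frac{\alpha_3}{c^2}\,\mathsf b\cdot\nabla\partial_t\phi_0+\int_{S^2}\mathsf B(\omega):\nabla^2\phi_\omega\,d\omega\Big\}.
\end{equation}

\begin{theorem}\label{T2}
Assume \eqref{data} with $a>5$ and $\ep$ sufficiently small. As $t\to\infty$, locally uniformly in $0<|X|<c$,
\begin{align}
t^{\frac92}(\rho-\bar\rho,n-\bar n)(tX,t)&\longrightarrow\frac{(\alpha_2,1)}{\alpha_1+\alpha_2}\,\Phi(X,1),\label{lim1}\\
t^{3}(m,w)(tX,t)&\longrightarrow\frac{(\alpha_2,1)}{1+\alpha_2}\,\frac{3(X\cdot J_0)X-|X|^2J_0}{4\pi|X|^5}.\label{lim2}
\end{align}
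If $(J_0,p_0,(\gamma-1)q_0)\ne0$, then $\Phi(X,1)\ne0$ for almost every such $X$.
\end{theorem}

\begin{remark}
Theorem \ref{T1} contains \eqref{old}. Indeed $r^{-2}d^{-3/2}\one\lesssim D_3+H_3$, and $T_a\le D_3+D_3^{2/5}H_3^{3/5}$ for $a\ge\frac{19}5$. So \eqref{old} with $j=0$ needs only $H^3$, $a\ge\frac{19}5$, and no pointwise condition on second derivatives. Interpolation between $H^1(B(x,1))$ and $H^5(B(x,1))$ shows that the data of \cite{WZ} satisfy {\rm(iii)} with $a'=\frac34a>3$, which gives the case $j=1$.
\end{remark}

\begin{remark}
For $\gamma>1$ and data as in Theorem \ref{T2}, the densities decay exactly like $t^{-9/2}$ on almost every interior ray, unless both excess masses and the total momentum vanish. We do not claim that $W$ is optimal as $|x|/t$ tends to $0$ or $c$. Also, unlike \eqref{old}, the bound \eqref{m1} with $N=4$ is integrable in $x$. It yields $\|U(t)\|_{L^1}\le C\ep\tau^{1/2}$, the endpoint missing from the $L^p$-estimates of \cite{WZ}.
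\end{remark}

Let us describe the proof. The quadratic terms have mass $s^{-3/2}$ at time $s$, and sit near the axis and near the cone. Taking absolute values in Duhamel's formula gives \eqref{m1}, a bound of the same type as those in \cite{LWW1,LWW2}, with a nonlinear contribution $t^{-7/2}$ in the interior. The drag is handled by the cancellation between two columns of the Green's function found in \cite{WZ}.

To gain another power of $t$, we note that the acoustic part of the Duhamel kernel is essentially a second derivative across the backward cone. The scaling field is transversal to that cone and tangent to the sets where the source concentrates, so we can integrate by parts twice along it. Using scaling and rotations to gain powers of $ct-|x|$ is an idea from wave equations \cite{KS}, where late-time tails are also known to be driven by nonlinear terms on the light cone \cite{LO}. Here these fields cannot be applied to $U$ itself, because the scaling does not commute with \eqref{sys} and $U$ is only in $H^3$. We show instead that $U$ is close to a function which is regular under them (Lemma \ref{split}). The profile $\Phi$ is then identified by a scaling limit.

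\medskip
\textbf{Notation.} We write $f\lesssim g$ for $f\le Cg$, and $\jp x=(1+|x|^2)^{1/2}$. The number $\theta>0$ is small. The exponent $M$ can be taken as large as we wish, and may drop by a fixed amount from line to line. Convolution in $x$ is $*$, and $h\cv f=\int_0^th(t-s)*f(s)\,ds$; in such integrals $\sigma=t-s$. The letter $Z$ denotes any of the fields $S=t\partial_t+x\cdot\nabla$ and $x_i\partial_j-x_j\partial_i$, and $Z^I$ is a product of $|I|$ of them. We put
\[
\sH_p=\tau^{-p}H_M,\qquad \sD_p=\tau^{-p}D_M,\qquad \Upsilon=1+\frac{(|x|-ct)_+}{\sqrt\tau},\qquad \Psi=T_3 .
\]
The functions $r,d,L$ are $1$-Lipschitz in $x$ and at least $\sqrt\tau$, and $\max\{r,d\}\approx L$. Considering $r\le d$ and $r\ge d$ separately, one finds
\begin{equation}\label{elem}
rd\approx\ell L,\qquad D_3+H_3\lesssim\Psi\le r^{-3}+\tau^{-2},\qquad r^{-2}d^{-\frac32}\lesssim\tau^{-\frac12}\Psi .
\end{equation}

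Section 2 treats the spectrum and Section 3 the Green's function. Both theorems are proved in Section 4. The convolution inequalities and one energy estimate are proved in the appendix.

\section{Green's function}
\subsection{Linearization and reformulation}

From now on $\rho$ and $n$ denote the perturbations of the densities. With $\bar\mu=\mu/\bar n$ and $\mathcal L=\bar\mu\Delta+(\nu-\bar\mu)\nabla\dv$, the system becomes
\begin{equation}\label{pert}
\left\{\begin{array}{l}
\rho_t+\dv m=0,\\
m_t+\nabla\rho+m-\alpha_2w=-\dv Q_1+R,\\
n_t+\dv w=0,\\
w_t+\alpha_1\nabla n-\mathcal Lw-m+\alpha_2w=-\dv Q_2-\mathcal LQ_3-R,
\end{array}\right.
\end{equation}
where
\begin{gather*}
Q_1=\frac{m\otimes m}{\bar\rho+\rho},\qquad Q_2=\frac{w\otimes w}{\bar n+n}+\big(P(\bar n+n)-P(\bar n)-\alpha_1n\big)I,\\
Q_3=\frac{nw}{\bar n+n},\qquad R=\frac{(\rho-\alpha_2n)w}{\bar n+n}.
\end{gather*}
We abbreviate this as $U_t=\mathcal AU+\mathcal B(D)\cN(U)$. The map $\cN=(Q_1,Q_2,Q_3,R)$ is smooth near $U=0$ and vanishes there to second order. The Green's function is defined by $\hat G=e^{t\mathcal A(\xi)}$. We also use the variables
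\[
p=\rho+\alpha_1n,\qquad q=\rho-\alpha_2n,\qquad J=m+w .
\]

The only result on \eqref{sys} that we quote is the existence theorem of \cite{Choi}, see also \cite{WZZ}: \emph{for an integer $l\ge3$ and $\|U_0\|_{H^l}$ small, there is a unique global solution $U\in C([0,\infty);H^l)$, with $\nabla v\in L^2_{\rm loc}([0,\infty);H^l)$ and}
\begin{equation}\label{exist}
\sup_{t\ge0}\|U(t)\|_{H^l}\le C\|U_0\|_{H^l}.
\end{equation}
We take $l=3$, except in Theorem \ref{T1}(iii), where $l=4$.

\subsection{Spectral analysis for the compressible part}

Write $\xi=k\omega$ with $|\omega|=1$. On $(\hat\rho,\omega\cdot\hat m,\hat n,\omega\cdot\hat w)$ the matrix $\mathcal A(\xi)$ acts as
\[
A(k)=\begin{pmatrix}0&-ik&0&0\\-ik&-1&0&\alpha_2\\0&0&0&-ik\\0&1&-i\alpha_1k&-\nu k^2-\alpha_2\end{pmatrix},
\]
whose eigenvalues $z$ solve
\begin{equation}\label{char}
(z^2+z+k^2)\big(z^2+(\nu k^2+\alpha_2)z+\alpha_1k^2\big)=\alpha_2z^2 .
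\end{equation}
The expansions of the eigenvalues below agree with those in \cite{WZ}. Let $\Sigma={\rm diag}(1,-1,1,-1)$, and let $\mathbf e=(0,1,0,-1)^T$ be the direction of the drag.

\begin{lemma}\label{low}
For small real $k$, one eigenvalue of $A(k)$ is close to $-1-\alpha_2$, and the others are
\[
\lambda_0=-\theta_0k^2+O(k^4),\qquad \lambda_{\pm1}=\mp ick-\theta_1k^2+O(k^3).
\]
These and their eigenprojections $P_j(k)$ are analytic at $k=0$, and
\begin{equation}\label{sym}
\lambda_j(-k)=\lambda_{-j}(k),\qquad P_j(-k)=\Sigma P_{-j}(k)\Sigma .
\end{equation}
The range of $P_j(0)$ lies in $\{m=\alpha_2w\}$. In the variables $(p,q,J)$,
\begin{equation}\label{P0}
P_0(0):(p,q,J)\mapsto(0,q,0),\qquad P_{\pm1}(0):(p,q,J)\mapsto\tfrac12(p\pm cJ)(1,0,\pm c^{-1}).
\end{equation}
Moreover,
\begin{equation}\label{drag}
P_j(0)\mathbf e=0,\qquad P_j'(0)\mathbf e=-\frac{i}{1+\alpha_2}P_j(0)(1,0,-1,0)^T .
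\end{equation}
\end{lemma}

\begin{proof}
We have $\ker A(0)=\{m=\alpha_2w\}$ and $A(0)\mathbf e=-(1+\alpha_2)\mathbf e$. Let $\Pi(k)$ be the Riesz projection for the three small eigenvalues. Then $k^{-1}A(k)\Pi(k)$ is analytic. At $k=0$ it acts on $\ker A(0)$ as $\Pi(0)A'(0)$, that is, by $(p,q,J)\mapsto-i(c^2J,0,p)$. This map has the simple eigenvalues $0,\mp ic$ and the projections \eqref{P0}. Analyticity follows; this is the reduction process of \cite[Chapter II, \S2.3]{Kato}. For $z=k\zeta$, \eqref{char} reads
\[
(1+\alpha_2)\zeta(\zeta^2+c^2)+k\big(\zeta^4+(\nu+\alpha_1+1)\zeta^2+\alpha_1\big)=O(k^2),
\]
which gives $\theta_0$ and $\theta_1$. The identity $\Sigma A(k)\Sigma=A(-k)$ gives \eqref{sym}. Finally $\Pi(0)\mathbf e=0$, and differentiating $P_jA\mathbf e=\lambda_jP_j\mathbf e$ at $k=0$ gives \eqref{drag}.
\end{proof}

\begin{lemma}\label{high}
For large $k$ the eigenvalues of $A(k)$ are
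\[
\pm ik-\tfrac12+O(k^{-1}),\qquad -\alpha_1/\nu+O(k^{-1}),\qquad -\nu k^2+O(1).
\]
The error terms and the eigenprojections are analytic in $1/k$. At $1/k=0$ the projections are, respectively, the orthogonal projections onto $(1,\mp1,0,0)$, $(0,0,1,0)$ and $(0,0,0,1)$.
\end{lemma}

\begin{proof}
Apply the same reduction to $k^{-2}A(k)$ at $1/k=0$. The leading matrix is ${\rm diag}(0,0,0,-\nu)$. The next coefficient, compressed to the kernel of the leading one, has the simple eigenvalues $\pm i,0$ and the stated eigenvectors. The constant terms follow from \eqref{char} and from the trace.
\end{proof}

\subsection{Spectral analysis for the incompressible part}

On the components of $(\hat m,\hat w)$ orthogonal to $\omega$, $\mathcal A(\xi)$ acts as
\[
A_\perp(k)=\begin{pmatrix}-1&\alpha_2\\1&-\alpha_2-\bar\mu k^2\end{pmatrix}.
\]
For small $k$, one eigenvalue is close to $-1-\alpha_2$. The other, $\lambda_\perp=-\theta_\perp k^2+O(k^4)$, and its projection $P_\perp$ are even and analytic, with
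\begin{equation}\label{Pperp}
P_\perp(0)(m,w)=\frac{(\alpha_2,1)}{1+\alpha_2}(m+w).
\end{equation}
For large $k$ the eigenvalues are $-1+O(k^{-2})$ and $-\bar\mu k^2+O(1)$. The errors and projections are analytic in $1/k$, and the projections tend to those onto $m$ and onto $w$.

For $\xi\ne0$, all eigenvalues of $\mathcal A(\xi)$ have negative real part. Indeed, along the linear flow,
\[
\frac12\frac d{dt}\big(|\hat\rho|^2+|\hat m|^2+\alpha_1\alpha_2|\hat n|^2+\alpha_2|\hat w|^2\big)\le-|\hat m-\alpha_2\hat w|^2-\alpha_2\bar\mu|\xi|^2|\hat w|^2 .
\]
An eigenvector with ${\rm Re}\,z\ge0$ would thus have $\hat m=\hat w=0$, and then $\hat\rho=\hat n=0$.

\section{Pointwise space-time behavior of Green's function}
\subsection{Decomposition in Fourier space}

Fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,1]$ and $\psi=1$ on $[2,\infty)$. Fix an even cutoff $\chi$, equal to $1$ near $0$, with support so small that the low frequency expansions hold there and ${\rm Re}\,\lambda_j,\ \lambda_\perp\le-\theta k^2$. With $k=|\xi|$, set
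\[
\hat G^L=\psi(t)\chi(k)\Big(\sum_{j=-1}^1e^{\lambda_jt}P_j\ \oplus\ e^{\lambda_\perp t}P_\perp\Big),\qquad G^S=G-G^L,\qquad \hat K=\hat G^L\mathcal B(\xi).
\]
By \eqref{drag} and \eqref{Pperp},
\begin{equation}\label{Khat}
|\hat G^L|\lesssim e^{-\theta|\xi|^2\tau},\qquad |\hat K|\lesssim|\xi|e^{-\theta|\xi|^2\tau}.
\end{equation}

\subsection{Pointwise estimates}

\textbf{The long-lived part.} We need the structure of $G^L$, and not only its size. All functions in the following definitions are smooth and vanish for $t\le1$. A function $g$ on $\R^{\mathsf n}\times\R$ is \emph{of heat type} if, for all $\alpha,i,M$,
\[
|\partial_x^\alpha\partial_t^ig|\lesssim t^{-\frac{\mathsf n+|\alpha|}2-i}(1+|x|/\sqrt t)^{-M}.
\]
For $j\ge0$ we define three classes of functions on $\R^3\times\R$.
\begin{itemize}
\item $\cD_j$ is spanned by the Schwartz functions on $\R^4$ and the derivatives $\partial_x^\alpha g$, $|\alpha|=j$, of functions of heat type with $\mathsf n=3$.
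\item $\cW_j$ is spanned by the functions $\Gamma(x,t)(\partial_z^ig)(|x|-ct,t)$ with $0\le i\le j$. Here $g(z,t)$ is of heat type with $\mathsf n=1$. The factor $\Gamma$ is smooth for $t>0$, homogeneous of degree $i-j-1$, and supported in $ct/2\le|x|\le2ct$.
\item $\cR_j$ consists of the $h$ with $|\partial_{x,t}^\beta Z^Ih|\lesssim t^{-|\beta|/2}r^{-3-j}\Upsilon^{-M}$ for all $\beta,I,M$.
\end{itemize}
The operators $\partial_x$, $x_i\partial_j$, $t\partial_t$ and $t^{-1}$ preserve heat type. Hence the classes decrease with $j$, and they are stable under $Z$. They are also stable under multiplication by $\psi(t/T)$, with bounds uniform in $T$. Furthermore
\[
\partial_{x,t}\cW_j\subset\cW_{j+1},\qquad \partial_x\cD_j\subset\cD_{j+1},\qquad \cD_j\subset\cR_j .
\]
Elements of $\cW_j$ are $O(\sH_{(j-1)/2})$, and elements of $\cD_j$ are $O(\sD_{j/2})$.

\begin{lemma}\label{long}
The entries of $\partial_x^\alpha G^L$ lie in $\cW_{1+|\alpha|}+\cR_{|\alpha|}$, and those of $K$ lie in $\cW_2+\cR_1$. In the two density rows, $\cR$ can be replaced by $\cD$. In particular,
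\begin{equation}\label{maj}
|\partial^\beta_{x,t}Z^IG^L|\lesssim\tau^{-\frac{|\beta|}2}\bar G,\qquad |\partial^\beta_{x,t}Z^IK|\lesssim\tau^{-\frac{|\beta|}2}\bar K,
\end{equation}
where $\bar G=H_M+r^{-3}\Upsilon^{-M}$ and $\bar K=\sH_{1/2}+r^{-4}\Upsilon^{-M}$.
\end{lemma}

\begin{proof}
Let $b(k)$ be analytic, and let $\tilde\lambda$ be $\lambda_0$, $\lambda_\perp$ or $\lambda_1+ick$. After the substitution $k=\zeta/\sqrt t$, the functions $(t\partial_t)^i(\psi\chi be^{\tilde\lambda t})$ form a bounded set of Schwartz functions of $\zeta$. So the one-dimensional inverse transform of $\psi\chi be^{\tilde\lambda t}$ is of heat type. If $b$ is even and $\tilde\lambda$ is $\lambda_0$ or $\lambda_\perp$, the same holds in three dimensions. We call sums of the latter functions \emph{heat symbols}.

A \emph{wave symbol of order} $j\ge-1$ is a function
\[
\psi\chi\big[k^jb(k)e^{\lambda_1(k)t}+(-k)^jb(-k)e^{\lambda_1(-k)t}\big].
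\]
For even $f$, the inverse transform of $f(|\xi|)$ is $(4\pi^2i|x|)^{-1}\int_\R e^{ik|x|}kf(k)\,dk$. For a wave symbol this equals
\[
\frac{(\partial_z^{j+1}g)(|x|-ct,t)-(\partial_z^{j+1}g)(-|x|-ct,t)}{|x|}=\frac1{2\pi}\int_{S^2}(\partial_z^{j+2}g)(x\cdot\omega-ct,t)\,d\omega
\]
with $g$ of heat type. Let $\vartheta=\vartheta(|x|/t)$ be a cutoff equal to $1$ near $c$ and supported in $[c/2,2c]$. Then $\vartheta|x|^{-1}(\partial_z^{j+1}g)(|x|-ct,t)\in\cW_{j+1}$. The rest is a Schwartz function on $\R^4$; near $x=0$ this is seen from the right-hand expression.

By \eqref{sym}, a density-density entry of $\hat G^L$ is a wave symbol of order $0$ plus a heat symbol. A density-momentum or momentum-density entry is $\xi_i$ times the sum of a wave symbol of order $-1$ and a heat symbol. All these entries of $G^L$ therefore lie in $\cW_1+\cD_0$.

A momentum-momentum block has the form $f_\perp I+\xi\xi^Tk^{-2}f$. Here $f_\perp$ is a heat symbol, and $f$ is a wave symbol of order $0$ plus a heat symbol. We have $f(0,t)=0$, since $\sum_jP_j(0)$ and $P_\perp(0)$ act in the same way on the momenta. The inverse transform of $k^{-2}f$ is
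\[
\Xi=\frac{h(|x|,t)}{|x|}=\frac1{4\pi}\int_{S^2}h_z(x\cdot\omega,t)\,d\omega,\qquad h_z=g(z-ct,t)+g(-z-ct,t)+g_0(z,t),
\]
with $g,g_0$ of heat type and $h(0,t)=0$. Because $f(0,t)=0$, we also have $h=-\int_z^\infty h_z$. The field $S$ preserves the form of this integral. Thus
\[
|\partial_{x,t}^\beta Z^Ih(|x|,t)|\lesssim t^{-|\beta|/2}\Upsilon^{-M}\qquad\text{for }|x|\ge\sqrt t .
\]
For $|\alpha|\ge2$, Leibniz' rule gives $\partial^\alpha\Xi=\sum_{i\le|\alpha|}\Gamma_i(x)(\partial_z^ih)(|x|,t)$, with $\Gamma_i$ homogeneous of degree $i-1-|\alpha|$. Subtract
\[
\vartheta\sum_{i\ge1}\Gamma_i(x)(\partial_z^{i-1}g)(|x|-ct,t)\in\cW_{|\alpha|-1}.
\]
In $|x|\ge\sqrt t$, each remaining term obeys the bounds that define $\cR_{|\alpha|-2}$. In $|x|\le\sqrt t$, the subtracted term vanishes for large $t$, and the spherical mean gives $|\partial_x^\beta\partial_t^i\Xi|\lesssim t^{-(1+|\beta|)/2-i}$. Hence $\partial^\alpha\Xi\in\cW_{|\alpha|-1}+\cR_{|\alpha|-2}$. This proves the claim for $G^L$, and for the columns of $K$ acting on $Q_1,Q_2,Q_3$.

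In the columns acting on $R$, all the coefficients $b$ vanish at $k=0$ by \eqref{drag} and \eqref{Pperp}. So every wave symbol gains one order, and the even coefficients in the momentum rows are divisible by $k^2$. These entries lie in $\cW_2+\cD_1$ in all rows.
\end{proof}

\textbf{The short-lived part.} Put $\cM f(x)=\sup_y\jp{x-y}^{-M}|f(y)|$ and $[f]_j(y)=\|f\|_{H^j(B(y,1))}$.

\begin{lemma}\label{short}
For all $\beta$,
\begin{equation}\label{Ssym}
|\partial_\xi^\beta\hat G^S|\lesssim e^{-\theta t},\qquad |\partial_\xi^\beta(\hat G^S\mathcal B)|\lesssim t^{-\frac12}e^{-\theta t}\jp\xi .
\end{equation}
For $f=(f_\rho,f_m,f_n,f_w)$ and any $g$,
\begin{align}
|G^S*f|&\lesssim e^{-\theta t}\cM\big(|f|+|\nabla(f_\rho,f_m)|+[f]_1\big),\label{S1}\\
|G^S*\mathcal B(D)g|&\lesssim t^{-\frac12}e^{-\theta t}\cM[g]_3.\label{S2}
\end{align}
\end{lemma}

\begin{proof}
Let $\hat G^0$ be block diagonal. It equals $e^{-\alpha_1t/\nu}$ on $n$, $e^{-t}e^{t\mathcal L(\xi)}$ on $w$, and
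\[
e^{-\frac t2}\begin{pmatrix}\cos kt&-i\omega^T\sin kt\\-i\omega\sin kt&\omega\omega^T\cos kt\end{pmatrix}+e^{-t}\begin{pmatrix}0&0\\0&I-\omega\omega^T\end{pmatrix}
\]
on $(\rho,m)$. We claim that
\begin{equation}\label{rem}
\big|\partial_\xi^\beta\big(\hat G^S-(1-\chi)\hat G^0\big)\big|\lesssim e^{-\theta t}\jp\xi^{-1}.
\end{equation}
For large $k$ this follows from Lemma \ref{high} and Section 2.3. The projections differ from their limits by $O(k^{-1})$. The non-parabolic exponentials differ from those in $\hat G^0$ by $O(tk^{-1}e^{-2\theta t})$, and derivatives add powers of $t$. The parabolic ones differ by $O(te^{-2\theta k^2t})$, and derivatives add powers of $tk$.

For bounded $k$, write $\hat G^S=(1-\psi\chi)\hat G+\psi\chi\hat G^f$, where
$\hat G^f=\frac1{2\pi i}\oint e^{zt}(z-\mathcal A(\xi))^{-1}dz$
over a small circle around $-1-\alpha_2$. The second term decays exponentially with all its $\xi$-derivatives. On the support of the first term, either $t\le2$ or $k$ stays away from $0$. In the latter case the spectrum lies in a compact subset of ${\rm Re}\,z<0$, and a contour integral again gives exponential decay. This proves \eqref{rem}.

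The symbol $e^{t\mathcal L(\xi)}$ is a fixed Schwartz function of $\sqrt t\,\xi$, and the second order part of $\mathcal B$ occurs only in the $w$-equation. So \eqref{rem} implies \eqref{Ssym}.

Next, suppose that $|\partial^\beta b(\xi)|\lesssim\jp\xi^{j-2}$ for all $\beta$. Then $b=\sum_{|\alpha|\le j}b_\alpha\xi^\alpha$ with all derivatives of $b_\alpha$ in $L^2$. The kernels of the $b_\alpha$ lie in $L^2$ with every polynomial weight, so the Cauchy-Schwarz inequality gives $|b(D)f|\lesssim\cM[f]_j$. With $j=3$ this proves \eqref{S2}. With $j=1$ it reduces \eqref{S1} to the symbol $(1-\chi)\hat G^0$.

The $n$ and $w$ blocks of this symbol contribute $e^{-\theta t}\cM f$. The functions $k^{-1}\sin kt$ and $k^{-2}(1-\cos kt)\xi$ are transforms of measures of mass $O(t)$ supported in $|x|\le t$. For the second one, note that
\begin{equation}\label{newton}
k^{-2}(1-\cos kt)\ \text{ is the transform of }\ (4\pi|x|)^{-1}1_{\{|x|\le t\}} .
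\end{equation}
Hence the multipliers $\omega\sin kt$, $1-\cos kt$ and $\omega\omega^T(1-\cos kt)$ act by convolving $\nabla f$ with such measures. Finally, $(1-\chi)\omega\omega^T$ acts by convolving $\nabla f$ with a kernel that is $O(|x|^{-2}\jp x^{-M})$ for every $M$. Powers of $t$ are absorbed by $e^{-t/2}$, and \eqref{S1} follows.
\end{proof}

\section{Pointwise estimates for the nonlinear problem}

Duhamel's formula reads
\begin{equation}\label{duh}
U=G*U_0+K\cv\cN(U)+U^S,\qquad U^S=G^S\cv\mathcal B(D)\cN(U).
\end{equation}

\textbf{Initial propagation.} Lemmas \ref{long}, \ref{short} and \ref{A1} give, for every $N$ and for $j=0,1$,
\begin{equation}\label{lin}
|G^S*U_0|\lesssim\ep e^{-\theta t}\jp x^{-a},\qquad |\nabla^jG^L*U_0|\lesssim\ep\tau^{-\frac j2}(\Lambda+r^{-3}\one).
\end{equation}
The term $r^{-3}\one$ is absent for the densities. Under the assumptions of (iii), \eqref{S1} also gives $|G^S*\nabla U_0|\lesssim\ep e^{-\theta t}\jp x^{-a'}$.

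\medskip
\textbf{Nonlinear coupling: proof of Theorem \ref{T1}(i) and (iii).} Let $\eta=\Upsilon^{-N}+d^{3-a}$. Inside the cone $\eta\approx1$. Outside it $r\approx L$ and $d\le r$, so $\Psi\eta\lesssim H_N+T_a$ there. Using \eqref{lin} with $N+3$ in place of $N$, we get $|G*U_0|\lesssim\ep\Psi\eta$ everywhere.

For $0\le s\le t$ we have
\begin{equation}\label{eta}
\eta(y,s)\lesssim\Upsilon(x-y,\sigma)^N\eta(x,t).
\end{equation}
To see this, let $z=(|x|-ct)_+$. If $z\le\sqrt\tau$ or $z\le2(|x-y|-c\sigma)_+$, then $\Upsilon(x,t)\le2\Upsilon(x-y,\sigma)$, and it suffices that $\eta\le2$. Otherwise $|y|-cs\ge z/2\ge d(x,t)/4$, and then $\eta(y,s)\lesssim\eta(x,t)$.

Lemma \ref{A2}, \eqref{elem} and \eqref{eta} yield
\begin{equation}\label{gain}
\bar K\cv\Psi^2\lesssim\tau^{-\frac12}\Psi,\qquad \bar K\cv(\Psi^2\eta)\lesssim\tau^{-\frac12}\Psi\eta .
\end{equation}
Moser's inequality on a unit ball gives $[\cN(U)]_j(y)\lesssim\|U\|_{L^\infty(B(y,1))}[U]_j(y)$. Every weight $\mathcal V$ built from $\tau,r,d,\ell,L,\Upsilon$ by sums, products and powers satisfies $\mathcal V(y,s)\le C(1+|x-y|+\sigma)^C\mathcal V(x,t)$. For such weights and $j=0,1$, \eqref{S2} shows that on any interval $[0,T]$
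\begin{equation}\label{US}
|U|\le\mathcal V_1,\quad [U]_{3+j}\le\mathcal V_2\quad\Longrightarrow\quad|\nabla^jU^S|\lesssim\mathcal V_1\mathcal V_2 .
\end{equation}
Thus no pointwise ansatz on derivatives of $U$ is needed.

For $t\le T$, \eqref{duh}, \eqref{S2} and \eqref{exist} give
\[
|U(x,t)|\le C_T\jp x^{-a}+C_T\int_0^t\sigma^{-\frac12}\cM U(x,s)\,ds .
\]
Multiply by $\min\{\jp x,b\}^a$, apply Gronwall's lemma to the supremum in $x$, and let $b\to\infty$. This gives $|U|\le C_T\jp x^{-a}$. Hence
\[
E_1(T)=\sup_{x,\,t\le T}\frac{|U|}\Psi,\qquad E_2(T)=\sup_{x,\,t\le T}\frac{|U|}{\Psi\eta}
\]
are finite, and $E_1$ is continuous because $a>3$. By \eqref{gain}, \eqref{US} and \eqref{exist},
\[
E_i\le C\ep+C(E_1+\ep)E_i,\qquad i=1,2,
\]
with $C$ independent of $T$. A continuity argument gives $E_1\lesssim\ep$, and then
\begin{equation}\label{first}
|U|\lesssim\ep\Psi\eta .
\end{equation}
This proves \eqref{m1} and \eqref{m2} outside the cone.

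Since $[U]_l(y)\lesssim\|U\|_{L^\infty(B(y,1))}+\|\nabla^lU\|_{L^2}$, Lemma \ref{A3} and \eqref{US} now give
\begin{equation}\label{US2}
[U]_l\lesssim\ep(r^{-3}+\tau^{-\frac74}),\qquad |\nabla^jU^S|\lesssim\ep^2\tau^{-\frac32}\Psi\eta\quad(j\le l-3).
\end{equation}
Inside the cone $\tau^{-1}\Psi\lesssim r^{-3}$. So \eqref{m1} follows there from \eqref{duh}, \eqref{lin}, \eqref{US2}, \eqref{cA} and \eqref{cB}.

For \eqref{m3} it remains to bound $\nabla K\cv\cN(U)$, where $|\nabla K|\lesssim\sH_1+r^{-4}\Upsilon^{-M}\le\bar K$. Outside the cone we use \eqref{gain}. Inside, \eqref{cB} handles the second term. If $r\le d$, we use $\sH_1\le\sH_{1/2}$ and \eqref{cA}, noting that $r^{-2}d^{-3/2}\lesssim\tau^{-1/2}r^{-3}$. If $d\le r$, then $r\approx\tau$, and we use $\sH_1\cv\Psi^2\le\tau^{1/2}(\sH_{3/2}\cv\Psi^2)$ and \eqref{cC}. This proves (iii).

Inside the cone $r^{-3}+\tau^{-7/4}\lesssim r^{-7/4}$. Therefore \eqref{m1}, \eqref{US} and \eqref{US2} also give
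\begin{equation}\label{US3}
|U^S|\lesssim\ep^2r^{-\frac74}\big(\Lambda+r^{-3}+r^{-2}d^{-\frac32}\big)\lesssim\ep^2r^{-\frac14}(\Lambda+W),\qquad |x|\le ct .
\end{equation}

\textbf{Regularity under the vector fields.} The next lemma converts the spare factor $\tau^{-1/2}$ in \eqref{gain} into one derivative along $Z$, and repeats this.

\begin{lemma}\label{split}
Let $k\in\{0,1,2,3\}$ and $k<2(a-3)$. There is a smooth $V$, supported in $\{t\ge1,\ |x|\le3ct\}$, such that for all $I$
\[
|Z^IV|\lesssim\ep\tau^{\frac12(|I|-k)_+}\Psi,\qquad |U-V|\lesssim\ep L^{-\frac k2}\Psi .
\]
Consequently, with $E=\cN(U)-\cN(V)$,
\begin{equation}\label{NV}
|Z^I\cN(V)|\lesssim\ep^2\tau^{\frac12(|I|-k)_+}\Psi^2,\qquad |E|\lesssim\ep^2L^{-\frac k2}\Psi^2 .
\end{equation}
\end{lemma}

\begin{proof}
The bounds \eqref{NV} follow from those on $V$ by the chain rule, since $\cN$ vanishes to second order and $\sum_i(|I_i|-k)_+\le(\sum_i|I_i|-k)_+$.

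For $k=0$ take $V=0$. Suppose that $V$ has been found for $k$, and that $k+1$ is admissible. Let $\zeta(y,s;t)=1-\psi(16(s^2+|y|^2)/t^2)$, and put
\begin{align*}
\tilde V(x,t)={}&\int G^L(x-y,t)\zeta(y,0;t)U_0(y)\,dy+K\cv\cN(V)\\
&+\int_0^t\!\!\int K(x-y,\sigma)\zeta(y,s;t)E(y,s)\,dyds .
\end{align*}
This function is smooth and vanishes for $t\le1$. On the support of $\zeta$ we have $s\le t/2$ and $L(y,s)\lesssim\tau$, and all $(t\partial_t)^i\zeta$ are bounded.

A field $Z$ in the variables $(x,t)$, applied to $h(x-y,t-s)$, gives $(Zh)(x-y,t-s)$ plus first derivatives of $h$ with coefficients linear in $(y,s)$. By \eqref{maj}, applying $Z^I$ to the kernels in the first and third terms therefore costs at most a factor
\[
C\Big(1+\frac{s+|y|}{\sqrt\tau}\Big)^{|I|}\lesssim L(y,s)^{\frac{|I|}2}\lesssim\tau^{\frac12(|I|-j)_+}L(y,s)^{\frac j2},\qquad\text{for any }j\ge0 .
\]
In the first term take $j=k+1$. Since $a-\frac{k+1}2>3$, Lemma \ref{A1} gives $\bar G*\jp\cdot^{-a+(k+1)/2}\lesssim\Psi$, so this term has the required bound. In the third term take $j=k$. For the second term use the identity
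\begin{equation}\label{leib}
Z(h\cv f)=(Zh)\cv f+h\cv Zf+c_Z\,h\cv f,
\end{equation}
where $c_S=4$ and $c_Z=0$ for rotations. By \eqref{NV} and \eqref{gain}, $Z^I$ of the last two terms is
\[
O\big(\ep^2\tau^{\frac12(|I|-k)_+-\frac12}\Psi\big)=O\big(\ep^2\tau^{\frac12(|I|-k-1)_+}\Psi\big).
\]

The difference $U-\tilde V$ is the sum of $G^S*U_0+U^S$ and the two integrals with $1-\zeta$ in place of $\zeta$. On the support of $1-\zeta$ we have $L(y,s)\gtrsim\tau$. The same two convolution bounds, together with \eqref{lin} and \eqref{US2}, give $|U-\tilde V|\lesssim\ep\tau^{-(k+1)/2}\Psi$.

The new $V$ is $\tilde\chi\tilde V$, where $\tilde\chi=1-\psi(|x|/(ct)-1)$. Then $U-\tilde\chi\tilde V=\tilde\chi(U-\tilde V)+(1-\tilde\chi)U$. In the first term $L\approx\tau$. In the second $|x|\ge2ct$, so $d\gtrsim L$ and $\Upsilon\gtrsim\sqrt L$. Hence $\eta\lesssim L^{-(k+1)/2}$ there, and \eqref{first} completes the induction.
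\end{proof}

\textbf{Cancellation between the two waves.}

\begin{lemma}\label{ibp}
Let $f$ be smooth and supported in $\{s\ge1,\ |y|\le3cs\}$, and let $f_j=\sum_{|I|\le j}|Z^If|$. For $|x|\le ct$,
\[
|h\cv f|\lesssim\Big(\frac\tau d\Big)^j\,\sH_{j-\frac12}\cv f_j\quad\text{if }h\in\cW_j,\qquad
|h\cv f|\lesssim\Big(\frac\tau r\Big)^j\,\sD_j\cv f_j\quad\text{if }h\in\cD_j .
\]
If $h$ vanishes outside a time interval, the kernels on the right can be restricted to that interval.
\end{lemma}

\begin{proof}
Let $h=\Gamma\,\partial_z^ig\in\cW_j$. If $ct-|x|\le\sqrt\tau$, the claim follows from $|h|\lesssim\sH_{(j-1)/2}$ and $\sigma\le t$. So assume that $ct-|x|\ge d/2$. Fix $(x,t)$ and put
\[
\tilde S=s\partial_s+y\cdot\nabla_y,\qquad z=|x-y|-c\sigma,\qquad \omega=\frac{x-y}{|x-y|},\qquad \Theta=ct-x\cdot\omega\ge\frac d2 .
\]
Direct differentiation gives
\begin{equation}\label{phase}
\tilde Sz=z+\Theta,\qquad \tilde S(|x|-x\cdot\omega)=(|x|-x\cdot\omega)\,\frac{|x|+x\cdot\omega}{|x-y|}.
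\end{equation}
The integrand is compactly supported in the set where $\sigma\ge1$, $|x-y|\approx\sigma$ and $s+|y|\lesssim t$. Say that a function $b(y,s)$ has \emph{size} $B$ if $|\tilde S^{\,n}b|\lesssim(t/\sigma)^nB$ on this set for all $n\ge0$. Sizes multiply. The factor $\Gamma(x-y,\sigma)$ has size $\sigma^{i-j-1}$. Both $s/\sigma$ and the last quotient in \eqref{phase} have size $t/\sigma$. By \eqref{phase} and induction, $|x|-x\cdot\omega$ has size $|x|-x\cdot\omega\le\Theta$. As $\Theta$ differs from this function by a constant, $\Theta^{-1}$ has size $d^{-1}$.

For $i\ge1$, the first identity in \eqref{phase} gives, at the point $(z,\sigma)$,
\[
\partial_z^ig=\Theta^{-1}\Big\{\tilde S\big[\partial_z^{i-1}g\big]-\partial_z^{i-1}\big(zg_z-(i-1)g\big)+\frac s\sigma\,\partial_z^{i-1}(\sigma g_\sigma)\Big\}.
\]
The functions in round brackets are again of heat type. Insert this in $h\cv f$ and integrate the first term by parts, using $\tilde S^*=-\tilde S-4$. In each resulting integral, $i$ has dropped by one, the size of the coefficient has been multiplied by $t/(\sigma d)$, and at most one $\tilde S$ has fallen on $f$. After $i$ steps the integrand is bounded by
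\[
\sigma^{i-j-1}\Big(\frac t{\sigma d}\Big)^i\sigma^{-\frac12}\Big(1+\frac{|z|}{\sqrt\sigma}\Big)^{-M}f_j\lesssim\Big(\frac\tau d\Big)^j\sH_{j-\frac12}(x-y,\sigma)\,f_j ,
\]
because $d\lesssim\tau$. This proves the first bound.

For $h\in\cD_j$, the claim is immediate if $h$ is a Schwartz function or if $|x|\le\sqrt\tau$. Otherwise let $h=\partial^\alpha g$. From $|x|^2\partial_i=x_i(S-t\partial_t)+\sum_nx_n(x_n\partial_i-x_i\partial_n)$ we obtain
\[
|\partial^\alpha(g\cv f)|\lesssim|x|^{-j}\sum_{i+|I|\le j}t^i\,|\partial_t^iZ^I(g\cv f)| .
\]
Apply \eqref{leib} and put the time derivatives on the kernel. Since $|\partial_t^iZ^Ig|\lesssim\sD_i$ and $\sigma\le t$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
Let $|x|\le ct$. Then $\tau/d\approx r/\ell$, so \eqref{cC} and \eqref{cD} give
\begin{equation}\label{Wb}
\Big(\frac\tau d\Big)^2\sH_{3/2}\cv\Psi^2+\frac\tau r\,\sD_1\cv\Psi^2\lesssim W+D_N+H_N .
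\end{equation}
Take $V$ and $E$ from Lemma \ref{split} with $k\ge2$; the value $k=2$ is admissible since $a>4$. Let $h\in\cW_2+\cD_1$. By Lemma \ref{ibp}, \eqref{NV} and \eqref{Wb},
\begin{equation}\label{hV}
|h\cv\cN(V)|\lesssim\ep^2(W+D_N+H_N).
\end{equation}
To treat $E$, note that $d(x,t)\lesssim\sqrt\tau+d(x-y,\sigma)+\min\{\tau,L(y,s)\}$. Hence
\[
\frac{d(x,t)^2}\tau\lesssim L(y,s)\,\frac{d(x-y,\sigma)^2}{1+\sigma},
\]
and the same holds with $r$ in place of $d$. The last quotient is absorbed by lowering $M$. Using $\sigma\le t$ and \eqref{Wb}, we get
\begin{equation}\label{hE}
\begin{aligned}
|h\cv E|&\lesssim\ep^2\Big(\frac{\sqrt\tau}d\Big)^k\sH_{1/2}\cv\Psi^2+\ep^2\Big(\frac{\sqrt\tau}r\Big)^k\sD_{1/2}\cv\Psi^2\\
&\lesssim\ep^2\Big(\frac{\sqrt\tau}\ell\Big)^{k-2}(W+D_N+H_N).
\end{aligned}
\end{equation}
By Lemma \ref{long}, \eqref{hV} and \eqref{hE} bound the density rows of $K\cv\cN(U)$. The momentum rows contain in addition a kernel in $\cR_1$, which contributes $O(\ep^2\tau^{-1/2}r^{-3})$ by \eqref{cB}. Together with \eqref{duh}, \eqref{lin} and \eqref{US3}, this proves \eqref{m2}.
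\end{proof}

\textbf{The limiting profile.}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $N=7$ and $k=3$. Fix a closed spherical shell $\Omega\subset\{0<|X|<c\}$. We evaluate at $(x,t)=(TX,T)$ with $X\in\Omega$ and $T\to\infty$, so that $r\approx d\approx T$. Below, $\delta>0$ is small, depending on $\Omega$. Let $K'$ denote the density rows of $K$, and set
\[
u_T(X)=T^{9/2}\big(K'\cv\cN(U)\big)(TX,T).
\]
Since $a>5$, \eqref{lin} and \eqref{US3} show that the left side of \eqref{lim1} is $u_T+o(1)$, uniformly on $\Omega$.

\emph{Step 1. Compactness.} By \eqref{hE}, $K'\cv E=O(T^{-5})$. Split $K'=K^<+K^>$, where $K^>(\cdot,\sigma)=\psi(\sigma/\delta T)K'(\cdot,\sigma)$.

For $K^<$ we have $\sigma\le2\delta T$. The kernels $\sH_{3/2}$ and $\sD_1$ have mass $O((1+\sigma)^{-1})$, and their mass in $|x-y|\ge4c\delta T$ is smaller than any prescribed power of $1/T$. For $|x-y|\le4c\delta T$ we have $\Psi(y,s)^2\lesssim T^{-5}$. Lemma \ref{ibp} therefore gives $K^<\cv\cN(V)=O(T^{-5}\log T)$.

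By \eqref{hV}, $K^>\cv\cN(V)=O(T^{-9/2})$. Also $\nabla K^>\in\cW_3+\cD_2$, and $\sH_{5/2}+\sD_2\lesssim T^{-1}(\sH_{3/2}+\sD_1)$ for $\sigma\ge\delta T$. Lemma \ref{ibp} and \eqref{Wb} give $\nabla K^>\cv\cN(V)=O(T^{-11/2})$.

So, up to a uniform $o(1)$, the $u_T$ are bounded and equi-Lipschitz on $\Omega$. It is enough to find their limit in the sense of distributions.

\emph{Step 2. The limit of the source.} By \eqref{lin}, \eqref{gain} and \eqref{US2},
\[
\|(U-G^L*U_0)(s)\|_{L^2}\lesssim s^{-\frac12}\|\Psi(s)\|_{L^2}\lesssim s^{-\frac54}.
\]
Lemma \ref{low}, \eqref{Pperp} and dominated convergence then give, as $s\to\infty$,
\[
\Big\|\hat U(\zeta/\sqrt s,s)-\sum_{j=-1}^1e^{-ijc\sqrt s|\zeta|}F_j(\zeta)\Big\|_{L^2_\zeta}\to0 .
\]
The $F_j$ are real, take values in $\{m=\alpha_2w\}$, and have the $(p,q,J)$-components
\begin{align*}
F_0&=\big(0,\ q_0e^{-\theta_0|\zeta|^2},\ e^{-\theta_\perp|\zeta|^2}(I-\omega\omega^T)J_0\big),\\
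F_{\pm1}&=\tfrac12(p_0\pm c\,\omega\cdot J_0)e^{-\theta_1|\zeta|^2}(1,0,\pm\omega/c),\qquad\omega=\zeta/|\zeta| .
\end{align*}
For fixed $\xi$ it follows that
\begin{align*}
s^{\frac32}\int e^{-i\xi\cdot y/s}\,U\otimes U\,dy
&=(2\pi)^{-3}\int\hat U\Big(\frac{\zeta+\xi/\sqrt s}{\sqrt s},s\Big)\otimes\overline{\hat U\Big(\frac\zeta{\sqrt s},s\Big)}\,d\zeta\\
&\longrightarrow(2\pi)^{-3}\sum_j\int e^{-ijc\,\xi\cdot\omega}F_j\otimes F_j\,d\zeta .
\end{align*}
Here we used that $\sqrt s(|\zeta+\xi/\sqrt s|-|\zeta|)\to\xi\cdot\omega$. The cross terms vanish by the Riemann-Lebesgue lemma.

The cubic part of $\cN(U)$ is $O(s^{-3})$ in $L^1$. On $\{m=\alpha_2w\}$, the quadratic parts of $Q=Q_1+Q_2$ and of $R$ are
\[
\bar\varrho^{-1}J\otimes J+\alpha_4(p-q)^2I\qquad\text{and}\qquad\bar\varrho^{-1}qJ .
\]
We have $(2\pi)^{-3}\int e^{-b|\zeta|^2}d\zeta=(4\pi b)^{-3/2}$. The spherical means of $(I-\omega\omega^T)J_0$ and of its tensor square are $\frac23J_0$ and $\frac1{15}(7J_0\otimes J_0+|J_0|^2I)$. Consequently, for each $s>0$, as tempered distributions in $Y$,
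\begin{equation}\label{src}
T^{\frac92}(Q,R)(TY,Ts)\longrightarrow s^{-\frac32}\Big\{(\mathsf A,\mathsf b)\,\delta_0+\int_{S^2}(\mathsf B(\omega),0)\,\delta_{cs\omega}\,d\omega\Big\}.
\end{equation}
Moreover, the $L^1$-norm of $T^{9/2}\cN(U)(T\cdot,Ts)$ is $O(s^{-3/2})$.

\emph{Step 3. The limit of the kernel.} Let $\sigma>0$. By \eqref{P0} and \eqref{drag}, $T\hat K'(\xi/T,T\sigma)$ converges to the map which sends $\hat\cN$ to
\begin{equation}\label{Klim}
\hat p=-c^2\,\frac{\sin(c|\xi|\sigma)}{c|\xi|}\,\xi^T\hat Q\xi-i\alpha_3\cos(c|\xi|\sigma)\,\xi\cdot\hat R,\qquad \hat q=-i\xi\cdot\hat R .
\end{equation}
By \eqref{Khat}, it is bounded by $C|\xi|$. For a test function $\varphi$ supported in $\Omega$,
\[
\int\varphi\,u_T\,dX=\int_0^1\!\!\int\varphi_T(Y,s)\,T^{\frac92}\cN(U)(TY,Ts)\,dYds,
\]
where $\hat\varphi_T(\xi,s)=T\hat K'(-\xi/T,T(1-s))\hat\varphi(\xi)$. The $\varphi_T$ are uniformly bounded. For each $s<1$ they converge, uniformly in $Y$, to a Schwartz function.

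The times $s\le\delta$ do not contribute. Indeed, if also $|Y|\le2c\delta$, then $(X-Y,1-s)$ stays away from the axis and from the cone. Since $K'\in\cW_2+\cD_1$, $\varphi_T$ then decays faster than any power of $T$. If $|Y|\ge2c\delta$, then $T^{9/2}\Psi(TY,Ts)^2\lesssim T^{-1/2}|Y|^{-6}$.

On $\delta\le s\le1$ we pass to the limit by \eqref{src} and dominated convergence. The limit of $R$ is supported at $Y=0$, so the $q$-component of $\lim u_T$ vanishes on $\Omega$. By \eqref{Klim}, the $p$-component is the value at time $1$ of
\[
c^2\partial_i\partial_j\Box^{-1}Q_{ij}-\alpha_3\partial_t\dv\Box^{-1}R,\qquad
\Box^{-1}f=\frac1{4\pi c^2}\int\frac{f(y,t-|x-y|/c)}{|x-y|}\,dy,
\]
where $(Q,R)$ is now the right side of \eqref{src}, restricted to $s\ge\delta$.

The source $s^{-3/2}\delta_0$ has the retarded time $t-|x|/c$ and the potential $\phi_0/(4\pi c^2)$. For the source $s^{-3/2}\delta_{cs\omega}$, write the kernel of $4\pi c^2\Box^{-1}$ as $2c\,\delta_0(c^2\sigma^2-|x-y|^2)$, $\sigma>0$, and note that
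\[
c^2(t-s)^2-|x-cs\omega|^2=2c(ct-x\cdot\omega)(s_*-s),\qquad s_*=\frac{c^2t^2-|x|^2}{2c(ct-x\cdot\omega)} .
\]
The potential is thus $s_*^{-3/2}(ct-x\cdot\omega)^{-1}/(4\pi c^2)=\phi_\omega/(4\pi c^2)$. Both retarded times are at least $\frac12(t-|x|/c)$, which exceeds $\delta$ near $\Omega\times\{1\}$. So the restriction to $s\ge\delta$ has no effect, and the limit is $(p,q)=(\Phi,0)$. This is \eqref{lim1}.

\emph{Step 4. The profile does not vanish.} The function $\Phi(\cdot,1)$ is real analytic on the connected set $0<|X|<c$, so it suffices to show that $\Phi\not\equiv0$. The integral in \eqref{Phi} is smooth at $X=0$, and the term with $\mathsf b$ has zero spherical mean. The spherical mean of $\mathsf A:\nabla^2\phi_0$ is
\[
\frac{\operatorname{tr}\mathsf A}3\,\Delta\phi_0=\frac{5\operatorname{tr}\mathsf A}{4c^2}\,\frac{(1-|X|/c)^{-7/2}}{|X|},
\]
which is unbounded as $X\to0$ if $\operatorname{tr}\mathsf A\ne0$. Suppose that $\operatorname{tr}\mathsf A=0$. Since $\alpha_4\ge0$, this forces $J_0=0$ and $(\gamma-1)q_0=0$. Then $\mathsf A=0$, $\mathsf b=0$, and by hypothesis $p_0\ne0$. The matrix $\nabla^2\phi_\omega(0,1)$ is a positive multiple of $3I-\frac14\omega\otimes\omega$, and $\mathsf B(\omega)$ is nonzero and positive semidefinite. Hence $\Phi(X,1)>0$ near $X=0$.

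\emph{Step 5. The momenta.} On $T\Omega$ we have $U-G^L*U_0=O(T^{-7/2})$, by \eqref{lin}, \eqref{US3}, \eqref{cA} and \eqref{cB}. The part of $U_0$ in $|y|\ge\delta T$ contributes $O(T^{1/2-a})$ to $G^L*U_0$, since $\|\bar G\|_{L^1}\lesssim\tau^{1/2}$. By Lemma \ref{long}, the other part contributes a function which is $O(T^{-3})$ with gradient $O(T^{-4})$. So again it suffices to compute the limit in distributions. The Fourier transform of $T^3(G^L*U_0)(T\cdot,T)$ converges boundedly to a vector with $\hat m=\alpha_2\hat w$ and
\[
\hat J=J_0-\frac{1-\cos c|\xi|}{|\xi|^2}\,\xi\xi^TJ_0-i\xi\,\frac{\sin c|\xi|}{c|\xi|}\,p_0 .
\]
By \eqref{newton}, $J=\nabla^2(4\pi|X|)^{-1}J_0$ in $0<|X|<c$. This is \eqref{lim2}.
\end{proof}

\section{Appendix}

In the first two lemmas, $N$ is given and $M$ is large enough in terms of $N$.

\begin{lemma}\label{A1}
For $a>3$,
\[
(D_M+H_M)*\jp\cdot^{-a}\lesssim\Lambda,\qquad (r^{-3}\Upsilon^{-M})*\jp\cdot^{-a}\lesssim\Lambda+r^{-3}\one .
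\]
\end{lemma}

\begin{proof}
Let $y$ be the argument of $\jp\cdot^{-a}$. For $D_M$, the region $|y|\le r/2$ gives $D_M$ and its complement gives $r^{-a}$.

For $H_M$, the region $|y|\le d/2$ gives $H_M$. The mass of $H_M$ in any ball of radius $b$ is $O(\tau^{-3/2}\min\{b,\tau\}^2)$. Summing over dyadic $b\ge d/2$, the complement gives
\[
\tau^{-\frac32}\min\{d,\tau\}^2d^{-a}\approx\tau^{\frac12}L^{-2}d^{2-a}.
\]

The last kernel has mass $O(\log(1+\tau))$. Splitting at $|y|=r/2$ gives $r^{-3}+r^{-a}\log(1+\tau)\lesssim r^{-3}$, which suffices inside the cone. For $|x|\ge ct$, this kernel is $O(H_M(x,t))$ on $B(x,d/2)$. Its mass in $B(x,b)$ is $O(\tau^{-3}b^3)$ if $b\le ct/2$ and $O(\log(1+\tau))$ otherwise. So the argument for $H_M$ applies.
\end{proof}

\begin{lemma}\label{A2}
For all $(x,t)$,
\begin{align}
\sH_{1/2}\cv\Psi^2&\lesssim r^{-2}d^{-\frac32}+\tau^{-\frac12}H_N,\label{cA}\\
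r^{-4}\cv\Psi^2&\lesssim\tau^{-\frac12}r^{-3}.\label{cB}
\end{align}
For $|x|\le ct$,
\begin{align}
\sH_{3/2}\cv\Psi^2&\lesssim r^{-3}\ell^{-\frac32}+\tau^{-\frac32}H_N,\label{cC}\\
\sD_1\cv\Psi^2&\lesssim\tau^{-1}\big(\ell^{-\frac72}+D_N\big).\label{cD}
\end{align}
\end{lemma}

\begin{proof}
Write $f=\Psi^2\approx r^{-6}+\tau L^{-4}d^{-2}$, which is radial in space. Integration in the radius gives $\|f(s)\|_{L^1}\lesssim(1+s)^{-3/2}$ and
\[
F(z,s):=\int_z^\infty\varrho f(\varrho,s)\,d\varrho\lesssim(\sqrt{1+s}+z)^{-4}+(1+s+z)^{-\frac52}.
\]
For real $z$ we have $\sqrt{1+s}+|cs-z|\gtrsim\jp z^{1/2}+|cs-z|$ and $s+|cs-z|\gtrsim s+|z|$. Hence
\begin{equation}\label{fs}
f_*(y):=\int_0^\infty f(y,s)\,ds\lesssim\jp y^{-\frac72},\qquad \int_0^\infty F(|cs-z|,s)\,ds\lesssim\jp z^{-\frac32}.
\end{equation}
Also,
\begin{equation}\label{temp}
f(y',s)\le\big(1+|y-y'|/\sqrt{1+s}\big)^6f(y,s).
\end{equation}
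We call the times $s\le t/2$ early and the times $s\ge t/2$ late.

\emph{Proof of \eqref{cA} and \eqref{cC}.} Consider the kernel $\sH_{1/2+j}$ with $j=0,1$.

First let $|x|\ge4(1+c)\tau$, which concerns only $j=0$. For $|y|\ge|x|/2$ we have $f\lesssim\tau|x|^{-6}$, and this region contributes $\tau^2|x|^{-6}\lesssim r^{-2}d^{-3/2}$. For $|y|\le|x|/2$ the kernel is $O(\tau^{-1/2}H_M(x,t))$, and $f$ is integrable in space-time.

Now let $|x|\le4(1+c)\tau$, so that $L\approx\tau$. We may assume $|x|\ge\sqrt\tau$. Indeed, moving $x$ by $\sqrt\tau$ changes the kernel at early times, and $f$ at late times, only by bounded factors. The mean of $f(\cdot,s)$ over the sphere with center $x$ and radius $\varrho$ equals
\begin{equation}\label{mean}
\frac1{2\varrho|x|}\int_{||x|-\varrho|}^{|x|+\varrho}\varrho'f(\varrho',s)\,d\varrho'\lesssim\frac{F(||x|-\varrho|,s)}{\varrho\,r}.
\end{equation}

At early times use polar coordinates around $x$ with $\varrho=c\sigma+z$. Then $|x|-\varrho=cs-(ct-|x|+z)$. By \eqref{mean} and \eqref{fs}, the early part is bounded by a multiple of
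\[
\frac{\tau^{-\frac32-j}}r\int_\R\Big(1+\frac{|z|}{\sqrt\tau}\Big)^{1-M}\jp{ct-|x|+z}^{-\frac32}dz
\lesssim\frac{\tau^{-\frac32-j}}r\Big\{\sqrt\tau\,d^{-\frac32}+\Big(\frac{\sqrt\tau}d\Big)^{M-1}\Big\},
\]
where we split the integral at $|ct-|x|+z|=d/2$. Since $r\lesssim\tau$ and $rd\gtrsim\tau^{3/2}$, this is $O(r^{-2-j}d^{-3/2}+\tau^{-1/2-j}H_N)$.

At late times, \eqref{temp} bounds the spatial convolution by $C(1+\sigma)^{-j}$ times the mean of $f(\cdot,s)$ over the sphere of radius $c\sigma$. For $\sigma\le\delta\ell$, with $\delta$ a small constant, this mean is $O(f(x,t))=O(r^{-6}+\tau^{-3}d^{-2})$. These times contribute
\[
\ell f\lesssim r^{-2}d^{-\frac32}\quad\text{if }j=0,\qquad f\log(1+\ell)\lesssim r^{-3}\ell^{-\frac32}\quad\text{if }j=1 .
\]
By \eqref{mean}, the remaining times contribute at most a multiple of
\[
\frac1r\int_{\delta\ell\le\sigma\le t/2}\sigma^{-1-j}\Big\{\big(\sqrt\tau+\big||x|-c\sigma\big|\big)^{-4}+\tau^{-\frac52}\Big\}d\sigma .
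\]
For $j=0$ this is $O(r^{-1}\ell^{-1}\tau^{-3/2})=O(r^{-2}d^{-3/2})$, because $\ell\tau\approx rd$. For $j=1$, split the first term at $c\sigma=|x|/2$. We get
\[
r^{-5}\ell^{-1}+r^{-3}\tau^{-\frac32}+r^{-1}\ell^{-1}\tau^{-\frac52}\lesssim r^{-3}\ell^{-\frac32}.
\]

\emph{Proof of \eqref{cB}.} The early part is at most $C(\sqrt\tau+|\cdot|)^{-4}*f_*$. Splitting at $|y|=r/2$ bounds it by $C(r^{-4}+\tau^{-1/2}r^{-7/2})$. At late times, the region $|x-y|\ge r/2$ gives $r^{-4}$. In the complement $f(y,s)\lesssim r^{-6}+L^{-4}$, and the kernel has space-time mass $O(\sqrt\tau)$. All these terms are $O(\tau^{-1/2}r^{-3})$.

\emph{Proof of \eqref{cD}.} The early part is at most $C\tau^{-1}D_M*f_*\lesssim\tau^{-1}(D_N+r^{-7/2})$. By \eqref{temp}, and splitting at $\sigma=\delta d$, the late part is bounded by a multiple of
\[
\int_0^{t/2}\frac{f(x,t-\sigma)}{1+\sigma}\,d\sigma\lesssim f(x,t)\log(1+\tau)+d^{-1}r^{-\frac72}.
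\]
Here we again assumed $|x|\ge\sqrt\tau$ and used \eqref{fs}. Inside the cone $f\lesssim\tau^{-1}\ell^{-4}$, $\log(1+\tau)\lesssim\ell^{1/2}$ and $rd\approx\tau\ell$. This gives \eqref{cD}.
\end{proof}

Decay estimates of the following kind are known from \cite{WZZ}. We prove the one we need from \eqref{exist} and \eqref{first}.

\begin{lemma}\label{A3}
Let $l\in\{3,4\}$. Assume \eqref{data} and $\|U_0\|_{H^l}\le\ep$, with $\ep$ small. Then $\|\nabla^lU(t)\|_{L^2}\lesssim\ep\tau^{-7/4}$.
\end{lemma}

\begin{proof}
Norms without subscript are in $L^2$. Put $\varphi=\log(1+\rho/\bar\rho)$, $\phi=\log(1+n/\bar n)$ and $Y=(\varphi,u,\phi,v)$. By Moser's inequalities, $\|\nabla^jY\|\approx\|\nabla^jU\|$ for $j\le l$. The equations are
\begin{gather*}
\varphi_t+u\cdot\nabla\varphi+\dv u=0,\qquad u_t+u\cdot\nabla u+\nabla\varphi+u=v,\\
\phi_t+v\cdot\nabla\phi+\dv v=0,\qquad v_t+\alpha_1\nabla\phi-\mathcal Lv=g,\\
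g=-v\cdot\nabla v-(P'(\bar ne^\phi)-\alpha_1)\nabla\phi+(e^{-\phi}-1)\mathcal Lv+\alpha_2e^{\varphi-\phi}(u-v).
\end{gather*}
Let $X_-=\|\nabla^{l-1}Y\|$, $X=\|\nabla^lY\|$ and $X_+=\|\nabla^{l+1}v\|$. Since $\|Y\|_{W^{1,\infty}}\lesssim\ep$, Moser's inequalities give $\|\nabla^{l-1}g\|\lesssim X_-+\ep(X+X_+)$. They also bound the commutators of $\nabla^l$ with the transport terms by $C\ep X$. After the usual mollification we obtain
\begin{multline*}
\frac12\frac d{dt}\big(\|\nabla^l(\varphi,u,v)\|^2+\alpha_1\|\nabla^l\phi\|^2\big)+\|\nabla^lu\|^2+\bar\mu X_+^2\\
\lesssim X\|\nabla^lv\|+X_-X_++\ep(X^2+X_+^2)
\end{multline*}
and
\begin{multline*}
\frac d{dt}\int\big(\nabla^{l-1}u\cdot\nabla^{l-1}\nabla\varphi+\nabla^{l-1}v\cdot\nabla^{l-1}\nabla\phi\big)dx+\|\nabla^l\varphi\|^2+\alpha_1\|\nabla^l\phi\|^2\\
\lesssim\|\nabla^l(u,v)\|^2+X(X_-+X_++\ep X).
\end{multline*}
Add a small multiple of the second inequality to the first, and use $\|\nabla^lv\|^2\le X_-X_+$ and Young's inequality. This gives $\mathcal E'+\theta X^2\le CX_-^2$ for a functional $\mathcal E$ with $\mathcal E+X_-^2\approx X^2+X_-^2$. Therefore, with a smaller $\theta$,
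\[
X(t)^2\lesssim\ep^2e^{-\theta t}+X_-(t)^2+\int_0^te^{-\theta\sigma}X_-(s)^2ds .
\]
Let $\mathcal X_j=\sup_{t\le T}\tau^{7/4}\|\nabla^jU(t)\|$. We have shown that $\mathcal X_l\lesssim\ep+\mathcal X_{l-1}$. By interpolation, $\mathcal X_l\lesssim\ep+\mathcal X_2$.

By \eqref{first},
\[
\|\cN(U)\|_{L^1}\lesssim\ep^2\tau^{-\frac32},\qquad \|\cN(U)\|_{H^3}\lesssim\|U\|_{L^\infty}\|U\|_{H^3}\lesssim\ep(\ep+\mathcal X_l)\tau^{-\frac94}.
\]
By \eqref{Khat}, convolution with $\nabla^2G^L(t)$ maps $L^1$ to $L^2$ with norm $O(\tau^{-7/4})$. Convolution with $\nabla^2K(t)$ has norm $O(\tau^{-9/4})$ from $L^1$ to $L^2$, and $O(\tau^{-3/2})$ on $L^2$. In \eqref{duh} we use these last two bounds at early and late times respectively, and \eqref{Ssym} for the terms with $G^S$. We obtain $\mathcal X_2\lesssim\ep+\ep\mathcal X_l$, and the lemma follows.
\end{proof}

\end{document}
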